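\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\numberwithin{equation}{section}

\begin{document}
\title{Culminating paths with negative drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A path is culminating if it starts at its strict minimum and ends at its strict maximum. Bousquet-M\'elou and Ponty found the asymptotic number of such paths with steps $+a$ and $-b$ when $a\ge b$, and left the case $a<b$ open.

We settle this case. The number of paths of length $n$ is equivalent to $\kappa\,\alpha^n\exp(-\frac32\nu n^{1/3})\,n^{-5/6}$, with explicit constants, and has a complete expansion in powers of $n^{-1/3}$. This holds for every finite set of weighted steps with negative drift, and for infinite sets under a Cram\'er condition. The height is asymptotically Gaussian, of order $n^{1/3}$, and the bulk of the path converges to the Brownian taboo process. We also treat general steps with a null or positive drift.

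We then show that the generating function of $(a,b)$-culminating paths is never D-finite. Finally, we give an exact uniform sampler that runs in linear expected time when the drift is negative.
\end{abstract}
\maketitle

\section{Introduction}

For walks on $\Z$ with steps in a fixed finite set, the classical families (bridges, meanders, excursions) have algebraic generating functions, and their asymptotic enumeration is known for all step sets~\cite{BF}. \emph{Culminating} walks, which stay strictly between their starting level and their final level, fall outside this theory. They arise in sequence alignment and in Lorentzian gravity, and were studied by Bousquet-M\'elou and Ponty~\cite{BMP} for the steps $+a$ and $-b$, with $a$ and $b$ coprime.

Let $c_n$ be the number of culminating walks of length $n$. It is shown in~\cite{BMP} that $c_n\sim 2^n/(4n)$ if $a=b=1$, and that $c_n/2^n$ has a positive limit if $a>b$. For $a<b$, the results are
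\[
c_n=O(\alpha^nn^{-3}),\qquad c_n^{1/n}\to\alpha=(a+b)(a^ab^b)^{-1/(a+b)} .
\]
The authors suggest that $c_n$ behaves like $\alpha^nn^{-3-\gamma}$ for some $\gamma\geq0$, and single out its asymptotics as an important open question. They also ask about the height, a limiting process, and larger step sets. We answer these questions. It turns out that no such $\gamma$ exists: $c_n/\alpha^n$ decays like a stretched exponential.

The mechanism is a familiar one. An exponential tilt turns the negative drift into a penalty on the height, which competes with the cost of confinement. This gives the scale $n^{1/3}$, as for the range of a random walk~\cite{DV}, and the order of magnitude of $\log(c_n/\alpha^n)$ is the one predicted by small deviation theory~\cite{Mog}. Sharp estimates are known for several models based on the steps $\pm1$: compressed walks~\cite{BGJL}, plane trees weighted by their height~\cite{DU,ACMU}, the walk penalized by its range~\cite{Bou}, and rushed Dyck paths~\cite{Bac}. The last of these, whose enumeration is due to Durhuus and \"Unel, are the closest to our problem. Such estimates rest on the explicit diagonalisation of the simple walk in a strip, which has no counterpart for other steps. We use instead a Wiener--Hopf analysis with two boundaries, a technique that goes back to Baxter~\cite{Bax} and Kemperman~\cite{Kem} and was developed for asymptotic purposes by Lotov~\cite{Lot}. We prove the version that we need from scratch.

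\medskip
Let us now fix the notation and state the main result. Let $(w_s)_{s\in\Z}$ be non-negative weights, whose support $\cS$ contains integers of both signs and has greatest common divisor $1$. A walk is a sequence $\eta_0=0,\eta_1,\dots,\eta_n$ with increments in $\cS$, and its weight is the product of the weights of its steps. It is culminating, of height $k$, if
\[
\eta_n=k>0\quad\text{and}\quad 0<\eta_i<k\ \text{ for } 0<i<n .
\]
Let $c_{n,k}$ be the total weight of these walks, and $c_n=\sum_kc_{n,k}$. A \emph{random} culminating walk is drawn with probability proportional to its weight. Put $P(u)=\sum_sw_su^s$. We assume throughout that
\[
P'(\tau)=0\ \text{ for some $\tau>0$ in a neighbourhood of which $P$ converges.}
\]
This always holds if $\cS$ is finite. The drift is \emph{negative}, \emph{null} or \emph{positive} according as $\tau>1$, $\tau=1$ or $\tau<1$. Set
\[
\alpha=P(\tau),\qquad p_s=w_s\tau^s/\alpha,\qquad \vp(u)=\sum_sp_su^s,\qquad \si^2=\sum_ss^2p_s .
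\]
Then $(p_s)$ is a centred probability distribution, and $\vp(u)=1$ has no solution on the unit circle other than $u=1$. Two more constants are defined by a Fourier expansion (principal branch of the logarithm):
\begin{equation}\label{mudelta}
\log\frac{1-\vp(e^{i\theta})}{|1-e^{i\theta}|^2}=\sum_{j\in\Z}f_je^{ij\theta},\qquad
\mu=\exp\sum_{j\ge1}f_j,\qquad \delta=\sum_{j\in\Z}|j|f_j .
\end{equation}

\begin{theorem}\label{main}
Assume that the drift is negative. Let $L=\log\tau$ and $\nu=(\pi\si L)^{2/3}$. There exist constants $\kappa_1,\kappa_2,\dots$ such that, for every $J\geq1$,
\[
c_n=\frac{\si^2\tau^\delta}{\mu^2}\sqrt{\frac{\pi\nu}6}\;
\frac{\alpha^n\,e^{-\frac32\nu n^{1/3}}}{n^{5/6}}
\Bigg(1+\sum_{j=1}^{J-1}\frac{\kappa_j}{n^{j/3}}+O(n^{-J/3})\Bigg).
\]
\end{theorem}

In Section~\ref{sec:strip} we estimate the number of culminating walks of a given height. In Section~\ref{sec:asympt} we derive Theorem~\ref{main} and limit laws for the height and the shape, and then deal with the other two drifts. Section~\ref{sec:nature} extends to all $(a,b)$ the non-D-finiteness proved in~\cite{BMP} for $a=b=1$. Section~\ref{sec:random} presents a linear sampler for a negative drift. In that case the recursive sampler of~\cite{BMP} needs $O(n^3)$ operations, and Theorem~\ref{main} shows that the rejection samplers of~\cite{BMP} are not polynomial.

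\section{Culminating walks of a given height}\label{sec:strip}

\subsection{Statement of the results and discussion}
Let $(S_n)$ be the random walk with step distribution $(p_s)$, started at $0$. For $n\ge1$ and $1\le x\le k$, define
\[
q_{n,k}(x)=\PP(S_1,\dots,S_{n-1}\in[1,k-1],\ S_n=x),\qquad
Q_{k,x}(t)=\sum_{n\ge1}q_{n,k}(x)t^n .
\]
We write $q_{n,k}$ and $Q_k$ when $x=k$. The series $Q_{k,x}$ are rational, and
\begin{equation}\label{tilt}
c_{n,k}=\alpha^n\tau^{-k}q_{n,k}.
\end{equation}
Fix $s_0\in\cS$, and let $d$ be the greatest common divisor of the differences of elements of $\cS$. Then $s_0$ is prime to $d$, and $q_{n,k}(x)=0$ unless $x\equiv ns_0 \pmod d$. All implied constants depend only on the weights, unless we say otherwise.

\begin{proposition}\label{strip}
For $k$ large enough there exist real numbers
\[
\la_k=\frac{\pi^2\si^2}{2(k+\delta)^2}+O(k^{-4}),\qquad
Z_k=\frac{\pi^2\si^4}{2\mu^2k^3}\big(1+O(k^{-1})\big),
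\]
having complete asymptotic expansions in powers of $1/k$, such that the following holds for all $n\ge1$. If $k\equiv ns_0\pmod d$, then
\begin{equation}\label{qnk}
q_{n,k}=dZ_ke^{-n\la_k}+O\big(k^2e^{-\pi^2\si^2n/k^2}\big).
\end{equation}
If $1\le x<k$ and $x\equiv ns_0\pmod d$, then
\begin{equation}\label{qnkx}
q_{n,k}(x)=dZ_ke^{-n\la_k}\Big(\frac{2\mu k}{\pi\si^2}\sin\frac{\pi x}k+O(1)\Big)+O\big(k^2e^{-\pi^2\si^2n/k^2}\big).
\end{equation}
\end{proposition}

Thus a strip of width $k$ acts like a Brownian strip of width $k+\delta$. The shift matters because the relevant heights satisfy $k^3\asymp n$. It is responsible for the factor $\tau^\delta$ in Theorem~\ref{main}.

\medskip\noindent{\bf Examples.}
If $\cS$ is finite, $\mu$ and $\delta$ are rational functions of the roots $\zeta\ne1$ of $\vp(u)=1$, counted with multiplicity. Factoring $1-\vp$ in~\eqref{mudelta} gives
\[
\mu=\prod_{|\zeta|>1}\Big(1-\frac1\zeta\Big),\qquad
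\delta=\sum_{|\zeta|>1}\frac1{1-\zeta}+\sum_{|\zeta|<1}\frac{\zeta}{\zeta-1}.
\]
For the steps $+a,-b$ with unit weights, $\tau=(b/a)^{1/(a+b)}$ and $\si^2=ab$, and the $\zeta$ are the roots of $\big(bu^{a+b}-(a+b)u^b+a\big)/(u-1)^2$.

\smallskip\noindent{\bf Case $a=1$.} This polynomial is $1+2u+\dots+bu^{b-1}$, and its roots lie in the unit disc. Hence $\mu=1$ and $\delta=(b-1)/3$. For $b=2$, Theorem~\ref{main} reads
\[
c_n\sim\kappa\,\Big(\frac{27}4\Big)^{n/3}\,\frac{e^{-\frac32\nu n^{1/3}}}{n^{5/6}},
\]
with $\nu=(\pi\sqrt2\,\log(2)/3)^{2/3}\approx1.018$ and $\kappa=2^{10/9}\sqrt{\pi\nu/6}\approx1.577$.

\subsection{Proofs}

\subsubsection{Factorisation of the kernel}
Choose $R>1$ such that $\vp$ is analytic on the annulus $1/R\le|u|\le R$, and the double zero $u=1$ is the only zero of $1-\vp$ there. For $t$ in a small disc $\cV$ centred at $1$, the kernel $1-t\vp(u)$ has exactly two zeros $u_\pm$ in the annulus, both close to $1$. Symmetric analytic functions of $u_+,u_-$ are analytic in $t$. Let
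\[
\Delta(u)=(u-u_+)(u-u_-)/u .
\]
The function $-(1-t\vp)/\Delta$ is analytic in $(t,u)$ and does not vanish. At $t=1$ its restriction to the unit circle is the quotient in~\eqref{mudelta}, which has positive real part. It therefore has a logarithm on the annulus. Splitting the Laurent series of this logarithm into its constant, positive and negative parts, we get
\begin{equation}\label{WH}
1-t\vp(u)=-\chi\,\Delta(u)F_+(u)F_-(u).
\end{equation}
Here $\chi\ne0$ depends only on $t$, the factor $F_+$ is analytic and non-zero for $|u|\le R$, the factor $F_-$ is analytic and non-zero for $|u|\ge1/R$, and $F_+(0)=F_-(\infty)=1$. All three are analytic in $t\in\cV$. Put $K=F_+/F_-$. At $t=1$,
\begin{equation}\label{values}
F_+(1)=\mu,\qquad \chi F_-(1)=\frac{\si^2}{2\mu},\qquad
\frac{\chi}{K(1)}=\frac{\si^2}{2\mu^2},\qquad \frac{K'(1)}{K(1)}=\delta .
\end{equation}
We also set
\[
U_j=\frac{u_+^j-u_-^j}{u_+-u_-},\qquad
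D_k=\frac{u_+^kK(u_+)-u_-^kK(u_-)}{u_+-u_-}.
\]

\subsubsection{The generating functions near $t=1$}

\begin{lemma}\label{near}
If $\cV$ is small enough, there exists $\rho<1$ such that, for $k$ large and $t\in\cV$,
\begin{equation}\label{Qk}
Q_k=\frac{\chi+O(\rho^k)}{D_k+O(\rho^k)},
\end{equation}
where the error terms are analytic in $\cV$. Moreover, fix $M>0$. In the disc $|t-1|\le M/k^2$, for $1\le x<k$, we have $Q_{k,x}=E_x+E'_xQ_k$, where $E_x$ and $E'_x$ are analytic and
\[
E_x=O(k),\qquad E'_x=\frac{U_{k-x}}{\chi F_-(1)}+O(1)=O(k).
\]
The constants in the last line may depend on $M$.
\end{lemma}

\begin{proof}
By analytic continuation, it suffices to establish the identities for $t\in\cV$ with $|t|<1$, as long as all auxiliary functions are analytic in the stated discs. Let
\[
G(u)=1+\sum_{x=1}^{k-1}Q_{k,x}u^x,\qquad Y(u)=\Delta(u)G(u).
\]
Removing the last step of a walk shows that the coefficient of $u^x$ in $-(1-t\vp)G$ is $0$ for $0<x<k$, and is $Q_k$ for $x=k$. By~\eqref{WH}, we may thus write
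\[
\chi F_+F_-Y=F_-A+u^kF_+B,
\]
where $A$ involves only powers $u^j$ with $j\le0$, $B$ only powers with $j\ge0$, and $B(0)=Q_k$. Equivalently,
\begin{equation}\label{two}
\chi F_+Y=A+u^kKB,\qquad \chi F_-Y=A/K+u^kB .
\end{equation}
The exponents of $Y$ lie in $[-1,k]$, and its coefficient of $u^{-1}$ is $u_+u_-$. Extract the negative powers in the first equation, and the powers larger than $k$ in the second. If $\xi$ denotes the constant term of $A$, this gives
\begin{equation}\label{system}
A=\xi+\frac{\chi u_+u_-}u-\big[u^kKB\big]_{<0},\qquad
B=Q_k-u^{-k}\big[A/K\big]_{>k}.
\end{equation}

Let $r=R^{1/3}$, and give Laurent series the submultiplicative norm $\|\sum v_ju^j\|=\sum|v_j|r^{|j|}$. The coefficients of $u^j$ in $K$ and $1/K$ are $O(R^{-|j|})$. Hence the operators $B\mapsto[u^kKB]_{<0}$ and $A\mapsto u^{-k}[A/K]_{>k}$, acting on series with the above supports, have norm $O(R^{-k})$. Solving~\eqref{system} by a Neumann series, we obtain
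\begin{equation}\label{AB}
A=\xi+\frac{\chi u_+u_-}u+\xi A_1+A_2+Q_kA_3,\qquad
B=Q_k+\xi B_1+B_2+Q_kB_3,
\end{equation}
where the $A_i$ and $B_i$ have norm $O(R^{-k})$ and are analytic in $t\in\cV$.

Since $Y(u_\pm)=0$, the function $A+u^kKB$ vanishes at $u_\pm$. Substitute~\eqref{AB} into it, and divide by the coefficient of $\xi$, which is $1+O(r^kR^{-k})$ for $1/r\le|u|\le r$. We find
\begin{equation}\label{atroots}
\xi+\frac{\chi u_+u_-}u+\eps(u)+Q_k\big(u^kK(u)+\eps'(u)\big)=0\qquad\text{for }u=u_\pm,
\end{equation}
where $\eps,\eps'$ are analytic in $(t,u)$ and are $O(\rho^k)$ for $1/r\le|u|\le r$, with $\rho=r^2/R<1$. Subtract the two equations and divide by $u_+-u_-$. By Cauchy's formula on a fixed small circle around $1$, the divided differences of $\eps$ and $\eps'$ are analytic in $t$ and $O(\rho^k)$. That of $\chi u_+u_-/u$ is $-\chi$. This proves~\eqref{Qk}.

Now let $|t-1|\le M/k^2$, so that $u_\pm=1+O(1/k)$. For $0\le j\le k$ we then have $U_j=O(j)$ and $U_{j+1}-U_j=(u_+-1)U_j+u_-^j=O(1)$. Averaging the two equations~\eqref{atroots} shows that $\xi$ is an affine function of $Q_k$ with bounded analytic coefficients. By~\eqref{AB}, the same holds in norm for $A$ and $B$. Call $A^*$ and $B^*$ the coefficients of $Q_k$ in $A$ and $B$, so that $\|B^*-1\|=O(R^{-k})$. From~\eqref{two} and the expansion $1/\Delta=\sum_{j\ge1}U_ju^{-j}$,
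\[
Y=\frac{A}{\chi F_+}+\frac{u^kB}{\chi F_-},\qquad
Q_{k,x}=\sum_{y=x+1}^kU_{y-x}\,[u^y]Y .
\]
This gives $Q_{k,x}=E_x+E_x'Q_k$ with $E_x,E_x'$ analytic and $O(k)$. The term $A^*/(\chi F_+)$ contributes $\sum_yO(yr^{-y})=O(1)$ to $E'_x$. Write $B^*/(\chi F_-)=\sum_i\beta_iu^i$. Then $\beta_i=O(r^{-|i|})$, the $\beta_i$ with $i>0$ have total size $O(R^{-k})$, and $\sum_i\beta_i=1/(\chi F_-(1))+O(R^{-k})$. The contribution of the second term to $E_x'$ is therefore
\[
\sum_{x-k<i\le0}\beta_iU_{k-x+i}=U_{k-x}\sum_{x-k<i\le0}\beta_i+O(1)=\frac{U_{k-x}}{\chi F_-(1)}+O(1).\qedhere
\]
\end{proof}

\subsubsection{The generating functions away from the roots of unity}
Let $\Omega$ be the group of $d$th roots of unity.

\begin{lemma}\label{far}
There exists $M$ such that, for $k$ large and $1\le x\le k$, the series $Q_{k,x}$ has no pole and is $O(k^2)$ in the region
\[
|t|\le e^{\pi^2\si^2/k^2},\qquad \operatorname{dist}(t,\Omega)\ge M/k^2 .
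\]
\end{lemma}

\begin{proof}
Let $T=(p_{y-x})_{1\le x,y<k}$ be the transfer matrix of the strip. It suffices to bound the Euclidean operator norm of $(1-tT)^{-1}$ by $k^2$. By Parseval's identity, for every unit vector $v$, the number $\langle Tv,v\rangle$ lies in the convex hull $W$ of $\{\vp(u):|u|=1\}$. So it is enough to show that $|1-tz|\ge k^{-2}$ for all $z\in W$.

The compact set $W$ lies in the closed unit disc and meets the unit circle only in $\Omega$. It is invariant under $\Omega$, since $\vp(\omega u)=\omega^{s_0}\vp(u)$ for $\omega\in\Omega$. On $[-\pi,\pi]$ we have $1-\operatorname{Re}\vp(e^{i\theta})\asymp\theta^2$ and $\operatorname{Im}\vp(e^{i\theta})=O(|\theta|^3)$. By convexity, $W$ lies in a sector $|\operatorname{Im}z|\le M_1(1-\operatorname{Re}z)$. It follows that
\[
\operatorname{dist}(z,\Omega)=O(1-|z|)\qquad\text{for }z\in W:
\]
near $1$ because of the sector, near $\Omega$ by rotation, and elsewhere by compactness. Now if $|1-tz|<k^{-2}$ and $|t|\le e^{\pi^2\si^2/k^2}$, then $1-|z|=O(k^{-2})$. Hence $z$, and then $t$, is at distance $O(k^{-2})$ from $\Omega$. This is excluded if $M$ is large.
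\end{proof}

\subsubsection{Proof of Proposition~\ref{strip}}
We first parametrise the roots. The function
\[
\frac{\vp(e^{m+i\theta})-\vp(e^{m-i\theta})}{2i\theta}
\]
is analytic near $(m,\theta)=(0,0)$, even in $\theta$, and real for real arguments. It vanishes at the origin, where its derivative in $m$ is $\si^2$. Its zero set is thus the graph of an even real-analytic function $m(\theta)=O(\theta^2)$. Put
\begin{equation}\label{param}
\la(\theta)=-\log\vp\big(e^{m(\theta)\pm i\theta}\big)=\tfrac12\si^2\theta^2+O(\theta^4).
\end{equation}
This function is even and real-analytic too. Then $t=e^{\la(\theta)}$ covers a neighbourhood of $1$, and $u_\pm=e^{m(\theta)\pm i\theta}$. Write $K(u_\pm)=e^{g(\theta)\pm i\gamma(\theta)}$, with $g$ even and $\gamma$ odd. By~\eqref{values}, $\gamma(\theta)=\delta\theta+O(\theta^3)$. In these terms,
\begin{equation}\label{DU}
D_k=e^{(k-1)m+g}\,\frac{\sin(k\theta+\gamma)}{\sin\theta},\qquad
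U_j=e^{(j-1)m}\,\frac{\sin j\theta}{\sin\theta}.
\end{equation}

Let $\Gamma$ be the circle $|t|=e^{\pi^2\si^2/k^2}$, and take $M>\pi^2\si^2$ as in Lemma~\ref{far}. If $t=e^{y/k^2}$, then, uniformly for bounded complex $y$,
\[
\frac{D_k}k\longrightarrow e^{g(0)}\,\frac{\sin z}z,\qquad z=\frac{\sqrt{2y}}\si .
\]
The only zero of the limit with $\operatorname{Re}y\le\pi^2\si^2$ is the simple zero $y=\pi^2\si^2/2$. By~\eqref{Qk} and Hurwitz's theorem, in the disc $|t-1|\le M/k^2$ the series $Q_k$ has exactly one pole inside $\Gamma$, and is $O(1/k)$ on $\Gamma$. This pole $t_k=e^{\la_k}$ is simple, and it is real by uniqueness. Define $Z_k$ by $Q_k\sim Z_k/(1-t/t_k)$. By Lemma~\ref{near}, $Q_{k,x}$ has no other pole inside $\Gamma$ in this disc, is $O(k)$ on $\Gamma$ there, and has polar part $E'_x(t_k)Z_k/(1-t/t_k)$.

The relation $Q_{k,x}(\omega^{s_0}t)=\omega^xQ_{k,x}(t)$ transports this description to every point of $\Omega$, and Lemma~\ref{far} covers the rest of the disc bounded by $\Gamma$. We now apply Cauchy's formula on $\Gamma$. When $x\equiv ns_0\pmod d$, the $d$ poles contribute equally. This gives~\eqref{qnk}, and also~\eqref{qnkx} with $E'_x(t_k)$ in place of the bracket.

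It remains to evaluate the constants. The equation $k\theta+\gamma(\theta)=\pi$ has a small solution $\theta_k$, which is analytic in $1/k$, and $\theta_k=\pi/(k+\delta)+O(k^{-4})$. The error terms of~\eqref{Qk} and their derivatives are exponentially small, while $dD_k/dt$ has order $k^3$ near $t_k$. Up to exponentially small errors, we therefore have
\[
\la_k=\la(\theta_k),\qquad
Z_k=\chi\,e^{-(k-1)m-g}\,\frac{\la'(\theta)\sin\theta}{k+\gamma'(\theta)}\bigg|_{\theta=\theta_k}.
\]
Both right-hand sides are analytic in $1/k$, and their leading terms follow from~\eqref{values} and~\eqref{param}. Finally, \eqref{DU} gives $U_{k-x}=\frac k\pi\sin\frac{\pi x}k+O(1)$ at $t=t_k$, and $\chi F_-(1)=\si^2/(2\mu)+O(k^{-2})$ there. This yields the stated value of $E_x'(t_k)$.\qed

\section{Asymptotic enumerative results}\label{sec:asympt}

\subsection{Walks with negative drift}
Here $L=\log\tau>0$. The typical height will be
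\[
h=\Big(\frac{\pi^2\si^2n}L\Big)^{1/3}=\frac\nu L\,n^{1/3}.
\]

\begin{proof}[Proof of Theorem~\ref{main}]
We first check that
\begin{equation}\label{rare}
\sum_{k\notin(h/2,\,2h]}c_{n,k}=O\big(\alpha^ne^{-1.7Lh}\big).
\end{equation}
By~\eqref{tilt}, the heights $k>2h$ contribute $O(\alpha^ne^{-2Lh})$. If $k_0$ is a large constant and $k_0\le k\le h/2$, Proposition~\ref{strip} gives
\[
q_{n,k}=O\big(k^2e^{-0.45\pi^2\si^2n/k^2}\big)=O\big(h^2e^{-1.8Lh}\big).
\]
For $k<k_0$, the probability $q_{n,k}$ is exponentially small in $n$. This proves~\eqref{rare}.

Now let $h/2<k\le2h$ and $k\equiv ns_0\pmod d$. Since $n/k^2\asymp h$, we have, for some $\eps>0$,
\begin{equation}\label{cnk}
c_{n,k}=\alpha^ndZ_ke^{-Lk-n\la_k}\big(1+O(e^{-\eps h})\big).
\end{equation}
Write $k+\delta=h+y\sqrt h$. Then
\[
Lk+n\la_k=-L\delta+Lh\,\psi\big(y/\sqrt h\big)+O(1/h),
\]
where
\[
\psi(v)=1+v+\frac1{2(1+v)^2}=\frac32+\frac32v^2+O(v^3).
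\]
The function $\psi$ is strictly convex, so $\psi(v)-3/2\asymp v^2$ in our range. The terms with $|y|>\log h$ are thus smaller than the central ones by a factor that decays faster than any power of $h$. For $|y|\le\log h$, we insert the complete expansions of $Z_k$ and $\la_k$, and use $n=Lh^3/(\pi^2\si^2)$. For every $N$,
\begin{equation}\label{local}
\frac{c_{n,k}}{\alpha^n}=\frac{d\si^2L\tau^\delta}{2\mu^2n}\,e^{-\frac32L(h+y^2)}
\Bigg(1+\sum_{j=1}^{N-1}\frac{\Pi_j(y)}{h^{j/2}}+O\Big(\frac{(1+|y|)^{3N}}{h^{N/2}}\Big)\Bigg),
\end{equation}
where the $\Pi_j$ are polynomials. The formal expansion is invariant under $(y,\sqrt h)\mapsto(-y,-\sqrt h)$, so $\Pi_j$ has the parity of $j$.

The admissible values of $y$ form an arithmetic progression with difference $d/\sqrt h$. By Poisson summation, the sum of $\Pi_j(y)e^{-3Ly^2/2}$ over this progression equals $\sqrt h/d$ times the integral, up to an error smaller than any power of $1/h$. The odd terms disappear, leaving an expansion in powers of $1/h$ with leading term
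\[
\frac{\si^2L\tau^\delta}{2\mu^2n}\sqrt{\frac{2\pi h}{3L}}\;e^{-\frac32Lh}.
\]
As $Lh=\nu n^{1/3}$, this is the stated estimate.
\end{proof}

\begin{proposition}\label{shape}
Let $\eta$ be a random culminating walk of length $n$, with negative drift.

{\rm(i)} Let $v_n=h/(3L)$. Uniformly for $k\equiv ns_0\pmod d$,
\[
\PP(\eta_n=k)=\frac d{\sqrt{2\pi v_n}}\Big(e^{-(k-h)^2/(2v_n)}+o(1)\Big).
\]
In particular, $(\eta_n-h)/\sqrt{v_n}$ converges in law to a standard Gaussian.

{\rm(ii)} Fix $\beta\in(0,1)$ and $T>0$. The process $\big(\eta_{\lfloor\beta n\rfloor+\lfloor th^2/\si^2\rfloor}/h\big)_{0\le t\le T}$ converges in law to the stationary Brownian taboo process on $(0,1)$. This is the process with density
\[
2e^{\pi^2T/2}\sin(\pi B_0)\sin(\pi B_T)\,\mathbf 1\{0<B_t<1\text{ for }0\le t\le T\}
\]
with respect to a Brownian motion $B$ started uniformly in $(0,1)$.
\end{proposition}

\begin{proof}
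For (i), divide~\eqref{local} by $c_n/\alpha^n$. We have seen that the heights not covered by~\eqref{local} are negligible.

For (ii), we may by (i) condition on $\eta_n=k$, with $k\sim h$. Put $j=\lfloor\beta n\rfloor$ and $\ell=\lfloor Th^2/\si^2\rfloor$. Reading the end of the walk backwards, we see that a trajectory $x_0,\dots,x_\ell$ in $[1,k-1]$ is followed from time $j$ with probability
\[
\frac1{q_{n,k}}\;q_{j,k}(x_0)\,\Big(\prod_{i=1}^\ell p_{x_i-x_{i-1}}\Big)\,q_{n-j-\ell,k}(k-x_\ell).
\]
Both $j/k^2$ and $(n-j-\ell)/k^2$ have order $n^{1/3}$. By~\eqref{qnkx}, for $x_0\equiv js_0\pmod d$ this probability is proportional to
\[
\Big(\sin\frac{\pi x_0}k+o(1)\Big)\Big(\sin\frac{\pi x_\ell}k+o(1)\Big)\prod_ip_{x_i-x_{i-1}},
\]
uniformly in the trajectory. Donsker's theorem now gives the result, since the limiting density is bounded and almost surely continuous.
\end{proof}

The walk thus oscillates across its strip on the time scale $n^{2/3}$, and has no continuous limit on the time scale $n$. The taboo process plays a similar role for Brownian motion penalized by its range~\cite{Sch}.

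\subsection{Walks with a null drift}
We use the cut into two halves from~\cite{BMP}. For $n\geq2$, let $V$ be the first $\lfloor n/2\rfloor$ steps of a walk, and $V'$ its last $\lceil n/2\rceil$ steps in reverse order, both viewed as walks from $0$. The walk is culminating if and only if $V$ and $V'$ are positive after time $0$, and both stay below the sum of their final heights.

Let $\mathfrak m,\mathfrak m'$ be independent Brownian meanders of duration $1/2$, and let $H=\mathfrak m(1/2)+\mathfrak m'(1/2)$. Let $\mathfrak c$ be the process equal to $\mathfrak m(t)$ on $[0,1/2]$ and to $H-\mathfrak m'(1-t)$ on $[1/2,1]$, conditioned on the event
\[
\mathcal E=\{\max\mathfrak m<H,\ \max\mathfrak m'<H\}.
\]

\begin{proposition}\label{null}
If the drift is null, then
\[
c_n\sim\frac{\si^2}{\mu^2}\,\frac{\alpha^n}{4n}.
\]
For a random culminating walk, $\big(\eta_{\lfloor nt\rfloor}/(\si\sqrt n)\big)_{0\le t\le1}$ converges in law to $\mathfrak c$.
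\end{proposition}

\begin{proof}
For real $t<1$ close to $1$ we have $u_-<1<u_+$, and~\eqref{WH} exhibits $(1-u/u_+)F_+(u)$ as the positive Wiener--Hopf factor of $1-t\vp$. The Spitzer--Baxter identity~\cite[Ch.~XVIII]{Fel} then gives, as $t\uparrow1$,
\[
\sum_{n\ge0}t^n\,\PP(S_1,\dots,S_n>0)=\frac1{(1-1/u_+)F_+(1)}\sim\frac\si{\mu\sqrt{2(1-t)}}.
\]
The probabilities are monotone, so they are equivalent to $\si/(\mu\sqrt{2\pi n})$ by the Tauberian theorem.

A centred walk with finite variance, conditioned to stay positive, converges after rescaling to the Brownian meander~\cite{Bol}. The halves $V$ and $V'$ are independent, and the boundary of $\mathcal E$ has probability $0$ because the endpoint of a meander has a density. Hence
\[
\frac{nc_n}{\alpha^n}\to\frac{\si^2}{\pi\mu^2}\,\PP(\mathcal E).
\]
The number $\PP(\mathcal E)$ does not depend on the steps. For the steps $\pm1$, we have $\si=\mu=1$ and $c_n\sim2^n/(4n)$ by~\cite[Prop.~4.1]{BMP}. Thus $\PP(\mathcal E)=\pi/4$, and both claims follow.
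\end{proof}

\subsection{Walks with positive drift}
For completeness, we note that the argument of~\cite[Prop.~4.2]{BMP} applies to all steps. Assume $\tau<1$ and $P(1)<\infty$. Let $\kappa_+>0$ be the probability that the walk with step distribution $w_s/P(1)$ stays positive forever. This walk is non-positive at time $i$ with probability at most $(\alpha/P(1))^i$, and $\alpha<P(1)$. If $V$ and $V'$ are positive but the walk is not culminating, then some prefix or suffix of length at least $n/2$ has a non-positive sum. Therefore $c_n=P(1)^n\big(\kappa_+^2+O(\rho^n)\big)$ for some $\rho<1$.

\section{The nature of the generating function}\label{sec:nature}

\begin{proposition}\label{dfinite}
For all coprime $a,b\geq1$, the generating function $C(t)=\sum_nc_nt^n$ of $(a,b)$-culminating walks is not D-finite. The same holds for every finite step set with integer weights and negative drift.
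\end{proposition}

The case $a=b=1$ is~\cite[Prop.~3.1]{BMP}. The two other cases need different arguments.

\subsection{Walks with negative drift}
Stretched exponentials are a known obstruction to D-finiteness~\cite{GP}. A D-finite series with integer coefficients and a positive radius of convergence is a $G$-function. By theorems of Chudnovsky and Katz (see~\cite{And}), it satisfies a differential equation whose singularities are regular, with rational exponents. If $C$ were D-finite, it would be, near $1/\alpha$, a finite sum of terms $(1-\alpha t)^e\log^j(1-\alpha t)$ multiplied by analytic functions. By Theorem~\ref{main}, every derivative of $C$ stays bounded as $t\uparrow1/\alpha$. So $C$ would be analytic at its radius of convergence $1/\alpha$, contradicting Pringsheim's theorem.\qed

\subsection{Walks with positive drift ($a>b$)}
We show that $C$ continues meromorphically along $I=(0,1/\alpha)$, with infinitely many poles. A D-finite series has only finitely many singularities, so this suffices.

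For $t\in I$, the equation $u^a+u^{-b}=1/t$ has two positive roots $x_-<\tau<x_+$. By Rouch\'e's theorem and the triangle inequality, $b-1$ other roots have modulus less than $x_-$, and $a-1$ have modulus greater than $x_+$. This remains true at $t=1/\alpha$, where $x_\pm=\tau$. A multiple root must have modulus $\tau$. So all roots are simple and analytic on $I$, and those other than $x_\pm$ are analytic at $1/\alpha$ too.

Let $C_k(t)=\sum_nc_{n,k}t^n$, which is analytic on $I$ by~\eqref{tilt}. According to~\cite[Prop.~3.3]{BMP}, for $k>a$ the series $C_k/t$ is a ratio of two determinants of size $a+b$ in powers of the roots. In the denominator the exponents are $0,\dots,b-1$ and $k+b-1,\dots,k+a+b-2$. In the numerator, $k+b-1$ is replaced by $a+b-1$. Expand both determinants along the columns that depend on $k$, and divide by the term of the denominator that comes from the $a$ largest roots. We obtain
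\begin{equation}\label{laplace}
C_k=\frac{\sum_in_iy_i^k}{1-\sum_je_jz_j^k},\qquad y_0=\frac1{x_+},\quad z_0=\frac{x_-}{x_+}.
\end{equation}
Here the sums are finite, $n_i$ and $e_j$ are analytic on $I$ and independent of $k$, and $y_i$ and $z_j$ are Laurent monomials in the roots. For $i,j\ne0$, we have $|y_i|<y_0$ and $|z_j|<z_0$ on $(0,1/\alpha]$. Moreover $e_0\neq0$, being a ratio of products of roots and Vandermonde determinants. Also $n_0\ne0$ near $1/\alpha$, because~\eqref{Qk} shows that $x_+^kC_k(t)=(x_+/\tau)^kQ_k(\alpha t)$ has a non-zero limit there as $k\to\infty$.

Near any compact subinterval of $I$, and for $k\ge k_1$ large, we can expand~\eqref{laplace} as an absolutely convergent combination of the powers $X^k$. Here $X$ ranges over the formal monomials $y_i\prod_jz_j^{m_j}$. Only finitely many $X$ exceed $1/2$ in modulus, and the sum over $k$ of all other terms converges normally. Each exceptional $X$ contributes its coefficient times $X^{k_1}/(1-X)$. No $X$ is identically $1$, since $X\to0$ as $t\to0$. Hence $C$ is meromorphic along $I$. The coefficient of $X_m=y_0z_0^m$ is $n_0e_0^m$, so $C$ has a pole at each point near $1/\alpha$ where $X_m=1$ and no other monomial equals $1$.

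Define $v>0$ by $z_0=e^{-2v}$, and let $\ell=-\log\tau>0$. As $v\to0$, we have $x_\pm=\tau e^{\pm v+O(v^2)}$, while $t$ and the other roots are within $O(v^2)$ of their limits. All of them are analytic in $v$ at $0$. For $m$ large, $X_m=1$ thus has a solution $v_m\to0$, with
\[
(2m+1)v_m=\ell+O(v_m^2).
\]
No $X_{m'}$ with $m'\neq m$ equals $1$ there. Every other monomial is $X'z_0^{m'}$, where $m'\ge0$ and $X'\ne y_0$ is a formal monomial not involving $z_0$. Only finitely many $X'$ can reach modulus $1$ near $1/\alpha$. Each of them satisfies
\[
\log|X'|=\beta\ell-Nv+O(v^2),\qquad\text{with }\beta<1,\ N\in\Z .
\]
If $X'z_0^{m'}=1$ at $v_m$, then
\begin{equation}\label{resonance}
N+2m'=(2m+1)\beta+O(1/m).
\end{equation}
For large $m$, this is impossible if $\beta<0$. If $\beta=0$, it fixes $m'$, and the analytic function $X'z_0^{m'}\not\equiv1$ of $v$ cannot equal $1$ at arbitrarily small $v>0$. There remain finitely many $\beta\in(0,1)$. By Dirichlet's approximation theorem, there is a sequence $m\to\infty$ along which the distance from $2m\beta$ to $\Z$ tends to $0$ for all of them. Then $(2m+1)\beta$ stays away from $\Z$, and~\eqref{resonance} fails. So infinitely many $v_m$ give poles.\qed

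\section{Random generation of culminating walks}\label{sec:random}

In this section $\cS$ is finite, the weights are integers, and the drift is negative. We put $a=\max\cS$ and $b=-\min\cS$.

\begin{proposition}\label{sampler}
A random culminating walk of length $n$ can be generated exactly from fair random bits, with an expected number $O(n)$ of operations on words of $O(\log n)$ bits, precomputation included.
\end{proposition}

We first choose the height and then the walk, as Bacher does in his subquadratic sampler for rushed paths~\cite{Bac}. In the recursive method, we replace the exact counts by upper bounds and correct by rejection. This combination of approximate counting and rejection is classical (see~\cite{Dyer}, and~\cite{DZ} for the use of floating-point numbers). Our task is to find bounds that are cheap to compute and lose only a constant factor. We may assume that $n$ exceeds a constant depending on the weights.

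\subsection{Recursive approach with majorants}
Fix a height $k$. A \emph{state} is a pair $(j,x)$, where $j$ is the number of remaining steps and $x$ the current level. The states are $(n,0)$, $(0,k)$, and the pairs with $0<j<n$ and $0<x<k$. A \emph{majorant} is a non-negative function $M$, vanishing outside the states, such that $M(0,k)=1$ and
\[
M(j,x)\ge\sum_sw_sM(j-1,x+s)\qquad\text{for each state with }j\ge1 .
\]
Start from $(n,0)$. In state $(j,x)$, take the step $s$ with probability $w_sM(j-1,x+s)/M(j,x)$, and abort with the remaining probability. The product of these ratios telescopes. Hence every culminating walk of height $k$ is produced with probability equal to its weight divided by $M(n,0)$.

Let $h/2<k\le2h$, with $k\equiv ns_0\pmod d$, and put $\ell=3k^2<n-1$. With the notation of~\eqref{param}, let
\[
\theta=\frac\pi{k+a+b},\qquad r=\tau e^{m(\theta)},\qquad \Lambda=\alpha e^{-\la(\theta)},\qquad f(x)=r^x\sin\big((x+b)\theta\big).
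\]
Since $P(re^{i\theta})=\Lambda$ is real, $\sum_sw_sf(x+s)=\Lambda f(x)$. Moreover $f\ge0$ on $[-b,k+a]$. For $j\leq\ell$, let $V(j,x)$ be the total weight of the completions of the state $(j,x)$, with $V=0$ outside the states.

\begin{lemma}\label{bound}
There is a constant $C_0$ such that, with $B=C_0\alpha^\ell\tau^{-k}k^{-2}$, we have $V(\ell,x)\le Bf(x)$ for $0<x<k$.
\end{lemma}

\begin{proof}
We have $V(\ell,x)=\alpha^\ell\tau^{x-k}\varpi$, where $\varpi$ is the probability that $x+S_i$ stays in $[1,k-1]$ for $0<i<\ell$ and equals $k$ at time $\ell$. For $0\le x<k$, let $T$ be the first $i\ge1$ with $x+S_i\notin[1,k-1]$. Stopping the martingale
\[
(x+S_i+b)(k+a-x-S_i)+\si^2i
\]
gives $\si^2\,\mathbb E\,T\le(x+b)(k+a-x)$. By Markov's inequality, $\PP(T>k^2)=O\big(\sin((x+b)\theta)\big)$.

Cut the $\ell$ steps into three blocks of length $k^2$. The first block stays in the strip with probability $O\big(\sin((x+b)\theta)\big)$. The last one, read backwards from $k$, stays in it with probability $O(1/k)$, by the case $x=0$. Given these two blocks, the sum of the middle one is prescribed, which has probability $O(1/k)$ by the local limit theorem. So $\varpi=O\big(k^{-2}\sin((x+b)\theta)\big)$. Finally $r^x\asymp\tau^x$, because $xm(\theta)=O(1/k)$.
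\end{proof}

It follows that the function equal to $V(j,x)$ for $j\le\ell$, and to $B\Lambda^{j-\ell}f(x)$ on the states with $j>\ell$, is a majorant. We have $\la(\theta)=\la_k+O(k^{-3})$, $n=O(k^3)$ and $\ell\la(\theta)=O(1)$. Comparing with~\eqref{cnk}, we see that its value at $(n,0)$ is
\begin{equation}\label{tight}
B\Lambda^{n-\ell}f(0)=O\big(\alpha^n\tau^{-k}k^{-3}e^{-n\la_k}\big)=O(c_{n,k}).
\end{equation}

\subsection{Finite precision}
We use floating-point numbers of relative precision $\eps=n^{-2}$. Their mantissas and exponents have $O(\log n)$ bits. Compute:
\begin{itemize}
\item values $\tilde f(x)$ within relative error $\eps$ of $f(x)$, for $0\le x<k$;
\item numbers $\tilde\Lambda\in[(1+3\eps)\Lambda,(1+6\eps)\Lambda]$ and $\beta_n\in[2B\Lambda^{n-\ell},3B\Lambda^{n-\ell}]$;
\item for $j=n,\dots,\ell+1$, the number $\beta_{j-1}=\beta_j/\tilde\Lambda$, rounded down;
\item a table $\tilde V(j,x)$, $j\le\ell$, from the recurrence for $V$, with all operations rounded up.
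\end{itemize}
Each number in the first two items costs a power of $\log n$. Indeed, $r$ is the zero of the increasing function $r\mapsto\sum_sw_sr^s\sin(s\theta)$, and can be found by bisection. The last two items cost $O(n+\ell k)=O(n)$.

Define $M_k$ to be $\tilde V(j,x)$ for $j\le\ell$, and $\beta_j\tilde f(x)$ on the states with $j>\ell$. This is still a majorant. For $j\le\ell$ this comes from the rounding. For $j>\ell$, the choice of $\tilde\Lambda$ ensures that $\sum_sw_s\tilde f(x+s)\le\tilde\Lambda\tilde f(x)$, the sum being over $0<x+s<k$. At the junction, $\beta_\ell\ge2B(1-O(n\eps))$ and $\tilde V\le(1+O(n\eps))V$, so that $\tilde V(\ell,x)\le\beta_\ell\tilde f(x)$. By~\eqref{tight}, $M_k(n,0)=\beta_n\tilde f(0)=O(c_{n,k})$. This value is known without building any table.

\subsection{Proof of Proposition~\ref{sampler}}
Let $M_*$ be a floating-point number between $\alpha^ne^{-1.6Lh}$ and twice this value. By~\eqref{rare}, it exceeds the total weight $c_*$ of the culminating walks whose height is not in $(h/2,2h]$. Let $Z=M_*+\sum_kM_k(n,0)$, the sum being over $h/2<k\le2h$ with $k\equiv ns_0\pmod d$. We repeat the following trial until it succeeds.
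\begin{enumerate}
\item Choose $k$ with probability $M_k(n,0)/Z$, or the symbol $*$ with probability $M_*/Z$.
\item If $k$ was chosen, build $M_k$ and run the step-by-step procedure.
\item If $*$ was chosen, compute $c_*$ exactly, and abort with probability $1-c_*/M_*$. Otherwise, draw one of the corresponding walks by the exact recursive method.
\end{enumerate}
A trial outputs each culminating walk with probability equal to its weight divided by $Z$, so the algorithm is exact. Since $Z=O(c_n)$, the expected number of trials is bounded.

Step (1) involves $O(h)$ numbers whose exponents differ by $O(h)$, and costs $o(n)$. Step (3) takes polynomial time, but by Theorem~\ref{main} its probability is smaller than any power of $1/n$. In step (2), each random choice has at most $|\cS|+1$ outcomes, whose probabilities are ratios of products of floating-point numbers. We make it exactly, by revealing the bits of a uniform variable until the outcome is determined. More than $i$ bits are needed with probability $O(2^{-i})$, so a choice has constant expected cost. A trial therefore costs $O(n)$ on average.\qed

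\section{Conclusion and perspectives}

The asymptotic number of culminating walks is now known for every finite set of weighted steps:
\[
c_n\sim
\begin{cases}
\si^2\mu^{-2}\tau^\delta\sqrt{\pi\nu/6}\;\alpha^n\,e^{-\frac32\nu n^{1/3}}\,n^{-5/6}&\text{(negative drift)},\\[2pt]
\si^2\mu^{-2}\,\alpha^n/(4n)&\text{(null drift)},\\[2pt]
\kappa_+^2\,P(1)^n&\text{(positive drift)}.
\end{cases}
\]
Together with the samplers of~\cite{BMP}, Proposition~\ref{sampler} gives linear-time uniform generation for all pairs $(a,b)$.

One extension proposed in~\cite{BMP} is not treated here, namely steps driven by a Markov chain. We expect the same form of asymptotics, with a matrix factorisation replacing~\eqref{WH}. We also expect the generating function to be non-D-finite for all finite step sets. When the drift is non-negative, this is proved only for two steps with unit weights.

\end{document}
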